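# An elementary proof of the noisy Boolean Hidden Hypermatching lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapralov, Musipatla, Tardos, Woodruff and Zhou proved that $p$-noisy Boolean Hidden $t$-Hypermatching needs $\Omega(n^{1-1/t}p^{-1/t})$ bits of one-way communication. We derive this theorem from the one-line entropy bound for the Index problem, using a covariance identity and a telescoping sum. The proof uses no earlier hidden-matching bound, Fourier analysis, hypercontractivity, message compression or direct-sum theorem. It applies to every noise distribution, subject to a parity condition for perfect hypermatchings, and its constant does not depend on $t$.

## 1. Introduction

### The theorem

We write bits as signs and put $x_T=\prod_{i\in T}x_i$.

Alice receives a uniform $X\in\{\pm1\}^n$. Bob receives an independent, uniformly random sequence $M=(e_1,\dots,e_m)$ of disjoint $t$-subsets of $[n]$, called edges. Let $Z\subseteq[m]$ be a random set independent of $(X,M)$. Bob also receives labels, which with equal probability are

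- **YES:** the true parities $MX=(X_{e_1},\dots,X_{e_m})$, or
- **NO:** the true parities with the entries in $Z$ negated.

Alice sends a message in $\{0,1\}^c$, where $c\ge1$, and Bob guesses the case. The players may share randomness.

**Theorem 1.** *Let $t\ge2$, $n\ge10t$ and $1\le m\le n/t$. If $mt=n$, assume that $|Z|$ is always even. If a $c$-bit protocol succeeds with probability $(1+\varepsilon)/2$, then*
$$\varepsilon\le140\sqrt{\frac{c\,(\mathbb E|Z|)^{1/t}}{n}}.$$

In the *$p$-noisy* problem of [KMTWZ], $m=\alpha n/t$, and $Z$ contains each index independently with probability $p$. When $\alpha=1$, it is conditioned to have even size. Some such condition is necessary, because for $\alpha=1$ the single bit $X_{[n]}$ tells Bob whether an odd number of labels was negated.

**Corollary 2 (the main theorem of [KMTWZ]).** *For $2\le t\le n/10$ and $\alpha,p\in(0,1]$, solving the $p$-noisy problem with probability $2/3$ requires*
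$$\Omega\big(n^{1-1/t}(\alpha p)^{-1/t}\big)$$
*bits. The implied constant is absolute.*

*Proof.* By Theorem 1, it suffices to check that $\mathbb E|Z|\le2pm$, since $2pm\le\alpha pn$. This is clear if $p>1/2$ or if there is no conditioning. Otherwise, the event we condition on has probability $(1+(1-2p)^m)/2\ge1/2$. ∎

This covers Theorem 1.4 of [KMTWZ] and its precise form, Theorem 3.16, which is stated for $\alpha=1$, $t\le n/10$, $t/(2n)<p\le1/2$ and success probability $5/6$. It also covers the case $\alpha=1/2$ used in their applications. Taking $p=\alpha=1$ and $m$ even gives the noiseless bound of Verbin and Yu for $t\le n/10$.

### Previous proofs

For the noiseless problem, in which all labels are negated in the NO case, Gavinsky, Kempe, Kerenidis, Raz and de Wolf [GKKRW] proved $\Omega(\sqrt{n/\alpha})$ for partial matchings with $t=2$. Verbin and Yu [VY] proved $\Omega(n^{1-1/t})$ for perfect hypermatchings. Arunachalam and Doriguello [AD] treat partial hypermatchings and larger alphabets. These proofs bound Fourier weights by hypercontractivity and then sum over levels.

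The proof of the noisy theorem in [KMTWZ] takes the noiseless bound as a black box. It converts that bound into an information bound by message compression [JPY]. It then proves a direct-sum bound for an auxiliary problem made of $1/(2p)$ instances of random sizes, and embeds that problem in the noisy one.

The closest recent work is by Bun, Doriguello, Kallaugher and Voronova [BDKV], who study the noiseless problem for general predicates of constant arity, with $\alpha<1$. They replace the sum over levels by Pinsker's inequality and the chain rule, applied one edge at a time. They still bound the contribution of each edge by hypercontractivity.

### What is new

The proof has two parts.

1. **Random disjoint parities are nearly uniform (Section 3).** Statements of this kind go back to [GKKRW]. Our proof tracks a single number, the mean squared bias of an unrevealed coordinate. We share the edge-by-edge chain rule with [BDKV], but replace hypercontractivity by the one-line identity (4). To my knowledge, all earlier proofs of the tight Boolean lower bound rely on hypercontractivity, even for $t=2$ without noise.
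2. **Unflipped labels can be made public (Section 4).** After Alice's coordinates are duplicated, every unflipped edge can be built from pairs that cancel. This replaces compression and the direct sum, and handles perfect and partial hypermatchings together.

Charging correlations to the progress made by conditioning is the idea behind the pinning lemma and correlation rounding [M, BRS, RT]. Bury and Schwiegelshohn [BS] used a doubling of Alice's string for a different purpose, to remove Bob's labels.

## 2. Standard facts

Entropy is measured in bits, and $d(\cdot,\cdot)$ denotes the total variation distance between laws. Besides the basic rules for entropy, we use three textbook facts.

- **Binary entropy.** A random sign $B$ with mean $b$ satisfies
$$b^2/2\le1-H(B)\le b^2.\tag{1}$$
- **Pinsker's inequality.** If $L$ takes values in $\{\pm1\}^k$, and $U$ is uniform on $\{\pm1\}^k$ and independent of $W$, then
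$$d\big((W,L),(W,U)\big)^2\le k-H(L\mid W).$$
- **Doob's maximal inequality.** If $A_0,\dots,A_k$ is a nonnegative submartingale and $\lambda>0$, then $\Pr[\max_jA_j>\lambda]\le\mathbb EA_k/\lambda$.

The length of the message enters only through the usual bound for the Index problem.

**Lemma 3.** *Let $Y$ be uniform on $\{\pm1\}^N$, and let $\Pi$ be a $c$-bit function of $Y$. Then*
$$\sum_{i=1}^N\mathbb E\big[\mathbb E[Y_i\mid\Pi]^2\big]\le2c.$$

*Proof.* By subadditivity of entropy and (1),
$$N-c\le H(Y\mid\Pi)\le\sum_iH(Y_i\mid\Pi)\le N-\tfrac12\sum_i\mathbb E\big[\mathbb E[Y_i\mid\Pi]^2\big].\qquad∎$$

## 3. Random disjoint parities are nearly uniform

**Proposition 4.** *Let $t\ge2$, $k\ge1$ and $N=kt+R$ with $R\ge t$. Let $Y$ be uniform on $\{\pm1\}^N$, and let $\Pi$ be a $c$-bit function of $Y$. Let $S=(S_1,\dots,S_k)$ be a uniformly random sequence of disjoint $t$-subsets of $[N]$, independent of $Y$. Put $L=(Y_{S_1},\dots,Y_{S_k})$, and let $U\in\{\pm1\}^k$ be uniform and independent of everything else. Then*
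$$d\big((\Pi,S,L),(\Pi,S,U)\big)\le8\sqrt{\delta k^{1/t}},\qquad\text{where }\delta=2c/R.$$

The idea is as follows. Given the message, a typical coordinate has squared bias at most about $\delta$. If the coordinates were independent, a random $t$-fold parity would have squared bias about $\delta^t$. They need not be independent. However, correlation between an edge and another coordinate makes that coordinate more biased once the edge is revealed. The expected squared bias can grow by at most $\delta$ in total, so the errors from all $k$ edges add up to only $O(\delta)$.

*Proof.* Put $\eta=\delta k^{1/t}$. We may assume $\eta\le1/64$, since otherwise the bound exceeds $1$. Set
$$\lambda=\sqrt\eta\,k^{-1/t}\le1/8.$$

**Step 1: reveal the edges one at a time.** For $0\le j\le k$, let $F_j$ consist of $\Pi$, the sets $S_1,\dots,S_j$, and the values of all coordinates of $Y$ in those sets. Let $V_j=[N]\setminus(S_1\cup\dots\cup S_j)$.

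Fixing $F_j$ imposes one condition on $Y$ and a separate condition on $S$. So, given $F_j$, the later sets are uniformly random disjoint $t$-subsets of $V_j$, independent of $Y$.

For each set $T\subseteq[N]$, define $b_j(T)=\mathbb E[Y_T\mid F_j]$, and write $b_j(i)$ for $b_j(\{i\})$. The quantity we track is
$$A_j=\frac1{|V_j|}\sum_{i\in V_j}b_j(i)^2.$$
Fix $S$ and the values of the coordinates it covers, and apply Lemma 3 to the other $R$ coordinates. Averaging gives
$$\mathbb EA_k\le\delta.\tag{2}$$

**Step 2: bound the bias of the next parity.** For $j<k$, let $D_j=\mathbb E[A_{j+1}\mid F_j]-A_j$. We claim that $D_j\ge0$, and that
$$\mathbb E\big[b_j(S_{j+1})^2\mid F_j\big]\le(4\lambda)^t+4D_j\qquad\text{whenever }A_j\le\lambda.\tag{3}$$
Throughout this step, condition on a value of $F_j$.

First fix also the set $S_{j+1}$ and an index $i\in V_j\setminus S_{j+1}$, so that only $Y$ is random. The variable $b_{j+1}(i)$ has mean $b_j(i)$. Denote its variance by
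$$v=\mathbb E\big[b_{j+1}(i)^2\big]-b_j(i)^2.$$
For any $T\subseteq S_{j+1}$, the sign $Y_T$ is determined by $F_{j+1}$. Hence
$$b_j(T\cup\{i\})=\mathbb E\big[Y_T\,b_{j+1}(i)\big]=b_j(T)\,b_j(i)+\mathbb E\big[Y_T\,\big(b_{j+1}(i)-b_j(i)\big)\big].\tag{4}$$
By Cauchy–Schwarz, the last term has absolute value at most $\sqrt v$. Therefore
$$b_j(T\cup\{i\})^2\le2\,b_j(T)^2\,b_j(i)^2+2v.\tag{5}$$

Let $q_s$ be the average of $b_j(T)^2$ over all $s$-subsets $T$ of $V_j$. Thus $q_0=1$, and $q_t$ is the left side of (3). For $0\le s<t$, average (5) over the random set $S_{j+1}$, a uniform $i\in V_j\setminus S_{j+1}$, and a uniform $s$-subset $T\subseteq S_{j+1}$. We use three observations.

- The index $i$ is uniform in $V_{j+1}$ given $S_{j+1}$, and is uniform in $V_j$ overall. So the average of $v$ is exactly $D_j$. In particular, $D_j\ge0$.
- The sets $T$ and $T\cup\{i\}$ are uniform subsets of $V_j$ of sizes $s$ and $s+1$.
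- Given only $T$, the index $i$ is uniform in $V_j\setminus T$. This set contains at least half of $V_j$, because $|V_j|\ge R+t\ge2t$. So the average of $b_j(i)^2$ given $T$ is at most $2A_j$.

It follows that
$$q_{s+1}\le4A_j\,q_s+2D_j.$$
If $A_j\le\lambda\le1/8$, iterating gives $q_t\le(4\lambda)^t+2D_j(1+\frac12+\frac14+\cdots)$, which is (3).

**Step 3: sum over the edges.** Let $C_1,\dots,C_k$ be fresh independent uniform signs. For $0\le j<k$, define
$$L'_{j+1}=\begin{cases}L_{j+1}&\text{if }A_j\le\lambda,\\ C_{j+1}&\text{otherwise.}\end{cases}$$
Since $D_j\ge0$, the sequence $(A_j)$ is a nonnegative submartingale. By Doob's inequality and (2),
$$\Pr[L'\ne L]\le\delta/\lambda=\sqrt\eta.\tag{6}$$

The data $(F_j,S,C_1,\dots,C_j)$ determine $(\Pi,S,L'_1,\dots,L'_j)$. Given these data, the mean of $L'_{j+1}$ is $b_j(S_{j+1})$ if $A_j\le\lambda$, and is $0$ otherwise. Conditioning cannot increase entropy, so (1), (3) and $D_j\ge0$ give
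$$1-H(L'_{j+1}\mid\Pi,S,L'_1,\dots,L'_j)\le(4\lambda)^t+4\,\mathbb ED_j.$$
The error terms telescope: $\sum_j\mathbb ED_j=\mathbb EA_k-\mathbb EA_0\le\delta$. By the chain rule,
$$k-H(L'\mid\Pi,S)\le k(4\lambda)^t+4\delta=(4\sqrt\eta)^t+4\delta\le20\eta,$$
where we used $t\ge2$, $4\sqrt\eta\le1$ and $\delta\le\eta$. Pinsker's inequality and (6) now bound the required distance by $\sqrt{20\eta}+\sqrt\eta\le8\sqrt\eta$. ∎

## 4. Proof of Theorem 1

By fixing the players' randomness, we may assume that Alice's message is a function $\Pi(X)$. For $z\subseteq[m]$, let $\Delta(z)$ be the distance between Bob's YES view $(\Pi(X),M,MX)$ and the same view with the labels in $z$ negated.

By symmetry, $\Delta(z)$ depends only on $|z|$. Negating a fixed set of labels preserves distances, so the triangle inequality gives
$$\Delta(z\cup z')\le\Delta(z)+\Delta(z')\qquad\text{for disjoint }z,z'.\tag{7}$$
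It will therefore suffice to treat two kinds of set $z$. We regard $M$ as a partition of $[n]$ into $m+1$ *bins*: the $m$ edges, and the set of $u=n-mt$ uncovered points.

**Case (a): $z=\{1,\dots,2k\}$ with $2\le2k\le m/2+1$.** Put
$$R=(m-2k)\lfloor t/2\rfloor+\lfloor u/2\rfloor,\qquad N=kt+R.$$
Since $\lfloor t/2\rfloor\ge t/3$ and $n\ge10t\ge20$,
$$R\ge\frac{n-2kt-1}3\ge\frac{n/2-t-1}3\ge\frac n9\ge t.$$

Draw $Y$ and $S$, with parities $L$, as in Proposition 4. We build an instance on $n$ points: two copies $i',i''$ of each $i\in[N]$, and $n-2N$ spare points.

- Both copies of $i$ get the sign $Y_i$. Spare points get the sign $+1$.
- For $j\le k$, edge $2j-1$ is $\{i':i\in S_j\}$ and edge $2j$ is $\{i'':i\in S_j\}$.
- The remaining bins are filled, by any fixed rule, with whole pairs $\{i',i''\}$ and with one spare point for each bin of odd size. By the choice of $R$, this uses exactly the remaining points.

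Each whole pair has product $1$, so the edge parities are
$$(L_1,L_1,L_2,L_2,\dots,L_k,L_k,1,\dots,1).\tag{8}$$

Now map the points to $[n]$ by a uniformly random bijection $\sigma$, and multiply the resulting string coordinatewise by an independent uniform $\xi\in\{\pm1\}^n$. Call the result $(X,M)$. For every value of $(Y,S)$, the bijection makes $M$ uniform, and the mask makes $X$ uniform and independent of $M$. So $(X,M)$ has exactly the input distribution of the problem.

Fix $(\sigma,\xi)$. Then $\Pi(X)$ is a $c$-bit function of $Y$, and $M$ is a function of $S$. The vector $MX$ is the coordinatewise product of $M\xi$ with (8). Thus Bob's view is a function of $(\Pi,S,L)$, and replacing $L$ by $-L$ in this function negates exactly the labels in $z$.

Since $-U$ is also uniform, Proposition 4 places both $(\Pi,S,L)$ and $(\Pi,S,-L)$ within $8\sqrt{2ck^{1/t}/R}$ of $(\Pi,S,U)$. Averaging over $(\sigma,\xi)$ gives
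$$\Delta(z)\le16\sqrt{2ck^{1/t}/R}\le68\sqrt{ck^{1/t}/n}.\tag{9}$$

**Case (b): $z=\{1\}$ and $u\ge1$.** This case is not needed for perfect hypermatchings. Use the same construction with a single uniform index $i\in[N]$ in place of $S$. Put $i'$ in edge $1$ and $i''$ in the uncovered bin. Fill the remaining places in each bin with whole pairs and at most one spare point. This determines $N$, and $N\ge(n-m-1)/2\ge n/5$.

The edge parities are now $(Y_i,1,\dots,1)$. Randomize by $(\sigma,\xi)$ as before. For each fixed $(\sigma,\xi)$, Cauchy–Schwarz and Lemma 3 give
$$d\big((\Pi,i,Y_i),(\Pi,i,-Y_i)\big)=\frac1N\sum_{\ell=1}^N\mathbb E\big|\mathbb E[Y_\ell\mid\Pi]\big|\le\sqrt{2c/N}.$$
Hence
$$\Delta(z)\le4\sqrt{c/n}.\tag{10}$$

**Conclusion.** Every possible value $z$ of $Z$ splits into at most two sets of even size at most $m/2+1$, together with one singleton if $|z|$ is odd. By hypothesis, the singleton occurs only when $u\ge1$. So (7), (9) and (10) give
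$$\Delta(z)\le140\sqrt{c\,|z|^{1/t}/n}.$$
Bob's advantage $\varepsilon$ is at most the distance between his YES and NO views. As $Z$ is independent of $(X,M)$, this distance is at most $\mathbb E\,\Delta(Z)$. Finally, $x\mapsto x^{1/(2t)}$ is concave, so
$$\varepsilon\le\mathbb E\,\Delta(Z)\le140\sqrt{c\,(\mathbb E|Z|)^{1/t}/n}.\qquad∎$$

## References

These works are cited for credit only. The proofs above use none of their results.

- **[AD]** S. Arunachalam and J. F. Doriguello. Matrix hypercontractivity, streaming algorithms and LDCs: the large alphabet case. *ACM Transactions on Computation Theory* 16(4), 2024. arXiv:2109.02600.
- **[BDKV]** M. Bun, J. F. Doriguello, J. Kallaugher and N. Voronova. Characterizing quantum advantage for generalizations of the Boolean Hidden Matching problem. arXiv:2610.06789, 2026.
- **[BRS]** B. Barak, P. Raghavendra and D. Steurer. Rounding semidefinite programming hierarchies via global correlation. FOCS 2011.
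- **[BS]** M. Bury and C. Schwiegelshohn. Sublinear estimation of weighted matchings in dynamic data streams. ESA 2015. arXiv:1505.02019.
- **[GKKRW]** D. Gavinsky, J. Kempe, I. Kerenidis, R. Raz and R. de Wolf. Exponential separations for one-way quantum communication complexity, with applications to cryptography. STOC 2007.
- **[JPY]** R. Jain, A. Pereszlényi and P. Yao. A direct product theorem for the two-party bounded-round public-coin communication complexity. FOCS 2012.
- **[KMTWZ]** M. Kapralov, A. Musipatla, J. Tardos, D. P. Woodruff and S. Zhou. Noisy Boolean Hidden Matching with applications. ITCS 2022. arXiv:2107.02578. Theorem numbers refer to the arXiv version.
- **[M]** A. Montanari. Estimating random variables from random sparse observations. *European Transactions on Telecommunications* 19(4), 2008.
- **[RT]** P. Raghavendra and N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. SODA 2012.
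- **[VY]** E. Verbin and W. Yu. The streaming complexity of cycle counting, sorting by reversals, and other problems. SODA 2011.
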